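\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Free energy dissipation and the logarithmic Sobolev inequality for jump diffusions on $\R^n$ without detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
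\maketitle

\begin{abstract}
We determine how far the symmetric part of the generator of a jump diffusion controls the dissipation of free energy. Fan and Zhang stated that the dissipation equals the Fisher information of the symmetric part. We show that this holds exactly when the jumps obey detailed balance. In every model the supremum of the relative error is $\tanh(\mathcal A/2)$, where $\mathcal A$ is the supremum of the steady jump affinities. We then fix the symmetric part and compute the slowest dissipation over all anti-symmetric parts. The main result is that all these dynamics contract the free energy at an exponential rate if and only if the symmetric part satisfies the logarithmic Sobolev inequality of Gross. The worst rate lies between two and four times the logarithmic Sobolev constant, and both factors are optimal. The modified inequality is not enough: for a diffusion with resetting, an arbitrarily small steady entropy production can remove all uniform decay.
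\end{abstract}

\section{Introduction}

The free energy of a Markov process is the relative entropy of its law with respect to the steady state. It decreases along the evolution, and its rate of decrease is the part of the entropy production that is left after the housekeeping heat has been paid \cite{EV10}. A basic question is which features of the dynamics set this rate.

For diffusions the answer is classical. The generator splits as $\cL=\cL_\mathrm{s}+\cL_\mathrm{a}$ in the Hilbert space of the steady state. The anti-symmetric part is a vector field that conserves the free energy, so the dissipation is the Fisher information of $\cL_\mathrm{s}$ \cite{Q13,DP23}. Every entropy inequality for the reversible dynamics therefore survives the addition of a circulation. Likewise, breaking detailed balance in this way never reduces the spectral gap, for diffusions or for Markov chains \cite{HHS05,KJZ17}.

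The thermodynamics of jump diffusions has been developed in \cite{ZL25,FZ25,HP26}. Fan and Zhang \cite{FZ25} computed $\cL_\mathrm{s}$ and $\cL_\mathrm{a}$ for these processes. Their Propositions 4.2 and 4.3 state that $\cL_\mathrm{a}$ again conserves the free energy and that the dissipation is the nonlocal Fisher information of $\cL_\mathrm{s}$. They conclude that a modified logarithmic Sobolev inequality for $\cL_\mathrm{s}$ gives exponential decay for $\cL$. As we shall see, these statements fail in general.

The closest earlier work concerns finite Markov chains. Miclo \cite{M18} showed that the modified inequality behaves badly under symmetrization, so the qualitative difficulty is known there. Goel \cite{G04} observed that the dissipations of two reversible chains need not be comparable, and Tikhomirov and Youssef \cite{TY22} restored a comparison on regular functions. In the positive direction, the inequality of Gross \cite{G75} for the symmetric part is sufficient for entropy decay of a non-reversible chain \cite{DS96}. It is in general much stronger than the modified inequality \cite{BT06,STY22}. To our knowledge, neither its necessity nor the exact worst case has been established before.

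In this paper we study, at unit temperature, processes of the type
\[
dX_t=b(X_t)dt+\sqrt2\,a(X_t)dB_t+\int\sigma(X_{t^-},z)N(dt,dz),
\]
with steady density $\rho$ and jump kernel $k(x,y)$. Infinite jump activity is allowed. Let $\cD_\cL[f]$ be the dissipation at the relative density $f$, and let $\cI[f]$ be the Fisher information of $\cL_\mathrm{s}$. Our first result is an order theorem: one dissipation dominates another if and only if the diffusion matrices and the jump kernels are ordered pointwise. It implies that, for each model,
\begin{equation}\label{intro1}
\inf_f\frac{\cD_\cL[f]}{\cI[f]}=1-\tau,\qquad \sup_f\frac{\cD_\cL[f]}{\cI[f]}=1+\tau,\qquad
\tau=\tanh\Big(\frac12\operatorname*{ess\,sup}_{x,y}\log\frac{\rho(x)k(x,y)}{\rho(y)k(y,x)}\Big).
\end{equation}

Our main objective is to find what the symmetric part does guarantee. Let $\alpha(\cL)$ be the best rate in the bound $F(t)\le e^{-\alpha t}F(0)$ for the free energy. Fix a reversible generator $\cL_0$ with logarithmic Sobolev constant $\lambda$. We give an exact variational formula for the slowest rate among generators with symmetric part $\cL_0$, for each bound on $\tau$. With no bound on $\tau$ it yields
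\begin{equation}\label{intro2}
2\lambda\le\inf\{\alpha(\cL):\cL_\mathrm{s}=\cL_0\}\le4\lambda .
\end{equation}
The left inequality is the one known from \cite{DS96}, and the right one is new. When $\lambda=0$ we construct a single $\cL$ with $\cL_\mathrm{s}=\cL_0$ and $\alpha(\cL)=0$. The mechanism needs both jumps and drift: the drift returns the mass moved by one-way jumps and dissipates nothing in doing so. For master equations the right inequality is false, whatever constant replaces $4$.

In summary, we obtain (i) the order theorem and the sharp law \eqref{intro1}; (ii) the exact worst case for a prescribed symmetric part, with the resulting characterization of the logarithmic Sobolev inequality; and (iii) explicit models showing that the constants are optimal and that weak driving can destroy relaxation even if a prefactor is allowed.

Section \ref{S2} contains the assumptions. Section \ref{S3} treats the dissipation of a given process, and Section \ref{S4} treats all processes with a given symmetric part. Section \ref{S5} applies the results to diffusions with resetting.

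\section{Preliminary}\label{S2}

Let $\rho$ be a continuous positive probability density on $\R^n$ and $\mu(dx)=\rho(x)dx$. We write $\ip{g,h}=\int gh\,d\mu$ and $\ip g=\ip{g,1}$, and $\|\cdot\|_p$ for the norm of $L^p(\mu)$. The ball of radius $R$ about the origin is $B_R$. The test functions are $\cT=\R+C_c^\infty(\R^n)$, and $\cT_+$ is the set of strictly positive ones. On $\cT$ we consider
\begin{equation}\label{gen}
\cL g(x)=b\cdot\nabla g(x)+\operatorname{tr}(A\nabla^2g)(x)+\int\big[g(y)-g(x)-\mathbf 1_{|y-x|\le1}(y-x)\cdot\nabla g(x)\big]k(x,y)dy .
\end{equation}
The generator in \cite{FZ25} has this form after the temperature is absorbed in $A$ and the first-order terms are collected in $b$. We put $q(x,y)=\rho(x)k(x,y)$ and use the following assumptions.
\begin{enumerate}
\item[({\bf A})] (Coefficients) The matrix $A$ is continuous, symmetric and positive definite, and $b$ and $k\ge0$ are Borel. The functions $b$ and $\int(1\wedge|y-x|^2)k(x,y)dy$ are locally bounded, $\iint_{|y-x|>1}q<\infty$, and $\cL g$ is bounded for each $g\in\cT$.
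\item[({\bf B})] (Steady state) There is an operator $\cL^\dagger$ of the form \eqref{gen}, satisfying ({\bf A}) with the same $A$ and with kernel $k^\dagger(x,y)=q(y,x)/\rho(x)$, such that $\ip{\cL g,h}=\ip{g,\cL^\dagger h}$ on $\cT$.
\item[({\bf C})] (Well-posedness) The space $(1-\cL)\cT$ is dense in $L^1(\mu)$.
\end{enumerate}
We call $\cL$ \emph{admissible} if all three hold. Assumption ({\bf B}) gives $\ip{\cL g}=0$, and $\cL^\dagger$ is the time reversal computed in \cite[Section 4]{FZ25}.

Assumption ({\bf C}) holds for a process with invariant law $\mu$ whenever weak solutions of its Fokker--Planck equation with bounded relative density are unique on finite time intervals. Indeed, if a bounded $h$ annihilates $(1-\cL)\cT$, then $e^th\mu$ is such a solution. The process does not increase the supremum norm of relative densities, so $h=0$.

\begin{definition}
We set $\cL_\mathrm{s}=\frac12(\cL+\cL^\dagger)$ and $\cL_\mathrm{a}=\frac12(\cL-\cL^\dagger)$, and call $\cL$ reversible if $\cL_\mathrm{a}=0$. The \emph{bias} of the jumps and its size are
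\[
\theta(x,y)=\frac{q(x,y)-q(y,x)}{q(x,y)+q(y,x)}=\tanh\Big(\frac12\log\frac{q(x,y)}{q(y,x)}\Big),\qquad \tau(\cL)=\operatorname{ess\,sup}|\theta|,
\]
with $\theta=0$ where the denominator vanishes.
\end{definition}

Thus $\cL_\mathrm{s}$ satisfies ({\bf A}) and ({\bf B}) with the kernel $k_\mathrm{s}=\frac12(k+k^\dagger)$, and $k=(1+\theta)k_\mathrm{s}$. For smooth $\varphi$ and $g\in\cT$, the remainder $\mathcal R_\varphi(g)=\cL\varphi(g)-\varphi'(g)\cL g$ in the chain rule is
\begin{equation}\label{chain}
\mathcal R_\varphi(g)=\varphi''(g)A\nabla g\cdot\nabla g+\int\big[\varphi(g(y))-\varphi(g(x))-\varphi'(g(x))(g(y)-g(x))\big]k(x,y)dy .
\end{equation}
It is nonnegative for convex $\varphi$, and $\ip{\mathcal R_\varphi(g)}=-\ip{\varphi'(g),\cL g}$. Taking $\varphi(r)=r^2$ gives the Dirichlet form, which depends only on $\cL_\mathrm{s}$:
\[
\cE(g)=-\ip{g,\cL g}=\int A\nabla g\cdot\nabla g\,d\mu+\frac12\iint(g(y)-g(x))^2q(x,y)\,dxdy .
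\]

The next lemma follows the usual $L^1$ theory of non-symmetric diffusion operators, as in \cite{S99}.

\begin{lemma}\label{L:semi}
Assume ({\bf A}) and ({\bf B}).
\begin{enumerate}
\item[(i)] $\cL$ is dissipative in $L^1(\mu)$, so ({\bf C}) is equivalent to the density of $(\kappa-\cL)\cT$ for any one $\kappa>0$. Under ({\bf C}), the closure $\bar\cL$ generates a strongly continuous semigroup $P_t$ of positive contractions that fixes $1$ and preserves $\mu$.
\item[(ii)] If $g$ is a bounded element of the domain of $\bar\cL$, there are uniformly bounded $g_j\in\cT$ with $g_j\to g$ and $\cL g_j\to\bar\cL g$ in $L^1(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u=g-s\cL g$ with $s>0$. For smooth convex $\varphi$ we have $\ip{\varphi(u)}\ge\ip{\varphi(g)}-s\ip{\varphi'(g),\cL g}\ge\ip{\varphi(g)}$. Approximating $|r|$ gives dissipativity, and approximating $r_+$ gives positivity of the resolvent. The rest follows from the Lumer--Phillips theorem, $\cL1=0$ and $\ip{\cL g}=0$.

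(ii) Let $|g|\le M$, and let $h_j\in\cT$ converge to $g$ in the graph norm. Choose a smooth $\psi$ with $\psi(r)=r$ on $[-M-1,M+1]$ and $\psi'$ compactly supported. Choose a smooth $\Psi$ with $\Psi''\ge|\psi''|$, $\Psi'$ bounded and $\Psi'=0$ on $[-M,M]$. Since $\Psi\pm\psi$ are convex,
\[
\|\mathcal R_\psi(h_j)\|_1\le\ip{\mathcal R_\Psi(h_j)}=-\ip{\Psi'(h_j),\cL h_j}\longrightarrow-\ip{\Psi'(g),\bar\cL g}=0 .
\]
Hence $\cL\psi(h_j)=\psi'(h_j)\cL h_j+\mathcal R_\psi(h_j)\to\bar\cL g$, and we take $g_j=\psi(h_j)$.
\end{proof}

If $\cL$ comes from an SDE with invariant law $\mu$, the generator of its transition semigroup extends $\cL$ by It\^o's formula. Under ({\bf C}) that semigroup is therefore $P_t$.

\section{Free energy dissipation}\label{S3}

Let $\cL$ be admissible and let the initial law be $f\mu$. The law at time $t$ is $f_t\mu$, where $\ip{f_t,u}=\ip{f,P_tu}$ for bounded $u$. The free energy is $F(t)=\Ent(f_t)$, with $\Ent(f)=\ip{f\log f}-\ip f\log\ip f$. For probability densities we shall use the Gibbs principle
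\begin{equation}\label{gibbs}
\Ent(f)=\sup_{u\text{ bounded}}\{\ip{f,u}-\Lambda(u)\},\qquad\Lambda(u)=\log\ip{e^u}.
\end{equation}
Put $\Phi(r,s)=r\log(r/s)-r+s\ge0$. For $f\in\cT_+$, formula \eqref{chain} with $\varphi=\exp$ and $g=\log f$ gives
\begin{equation}\label{diss}
\cD_\cL[f]:=-\ip{f,\cL\log f}=\int\frac{A\nabla f\cdot\nabla f}{f}d\mu+\iint\Phi(f(x),f(y))q(x,y)\,dxdy .
\end{equation}
This needs only ({\bf A}) and ({\bf B}). The Fisher information of \cite{FZ25} is $\cI=\cD_{\cL_\mathrm{s}}$. We define
\[
\alpha(\cL)=\inf\{\cD_\cL[f]/\Ent(f):f\in\cT_+\text{ non-constant}\},
\]
so that $\alpha(\cL_\mathrm{s})$ is the modified logarithmic Sobolev constant of the symmetric part. The following link with the dynamics is standard for finite chains. We prove it in a dual form, following the idea of \cite{BT06}, because this requires no regularity of $f_t$.

\begin{prop}\label{P:decay}
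Let $\cL$ be admissible.
\begin{enumerate}
\item[(i)] If the initial density $f$ lies in $\cT_+$, then $F'(0^+)=-\cD_\cL[f]$.
\item[(ii)] The bound $F(t)\le e^{-\alpha t}F(0)$ holds for all initial densities and all $t\ge0$ if and only if $\alpha\le\alpha(\cL)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The identity $\ip{f,\cL g}=\ip{\cL^\dagger f,g}$ extends to the domain of $\bar\cL$, because $f$ and $\cL^\dagger f$ are bounded. Thus $\ip{f_t-f,g}=\int_0^t\ip{\cL^\dagger f,P_sg}ds$, and $\|f_t-f\|_\infty=O(t)$. Taylor's formula gives
\[
F(t)-F(0)=\ip{f,P_t\log f-\log f}+O(t^2)=-t\,\cD_\cL[f]+o(t).
\]

(ii) Necessity follows from (i) and homogeneity. For sufficiency let $\alpha=\alpha(\cL)$, $s>0$, $c=(1+s\alpha)^{-1}$ and $U=(1-s\bar\cL)^{-1}$. We claim that $c\Lambda(Uu)\le\Lambda(cu)$ for bounded $u$. After adding a constant, we may assume that the bounded function $g=Uu$ has $\Lambda(g)=0$. By Lemma \ref{L:semi}(ii), the inequality $\alpha\Ent(e^g)\le-\ip{e^g,\bar\cL g}$ passes from test functions to $g$. Then \eqref{gibbs} gives
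\[
\Lambda(cu)\ge c\ip{e^g,g-s\bar\cL g}-\Ent(e^g)\ge\big(c(1+s\alpha)-1\big)\Ent(e^g)=0,
\]
which is the claim. Iterating it $m$ times with $s=t/m$ and letting $m\to\infty$, we get $e^{-\alpha t}\Lambda(P_tu)\le\Lambda(e^{-\alpha t}u)$. Therefore
\[
\ip{f_t,e^{-\alpha t}u}\le e^{-\alpha t}\big(\Ent(f)+\Lambda(P_tu)\big)\le e^{-\alpha t}\Ent(f)+\Lambda(e^{-\alpha t}u).
\]
Since $u$ is arbitrary, \eqref{gibbs} completes the proof.
\end{proof}

Dirichlet forms can be compared by replacing a jump with a path of other jumps. The next theorem shows that dissipations admit no comparison other than the pointwise one. The use of test functions with widely separated levels goes back to the finite examples in \cite{G04,TY22}.

\begin{thm}\label{T:order}
Let $\cL$ and $\cL'$ satisfy ({\bf A}) and ({\bf B}) with the same $\rho$, and let $c\ge0$. Then $\cD_\cL\ge c\,\cD_{\cL'}$ on $\cT_+$ if and only if $A\ge cA'$ everywhere and $k\ge ck'$ almost everywhere.
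\end{thm}

\begin{proof}
Sufficiency is clear from \eqref{diss}. For necessity, take an open ball $W$, a nonnegative $\psi\in C_c^\infty$ with $\{\psi>0\}=W$, and $h\in\cT_+$. Put $f_M=he^{-M\psi}\in\cT_+$. As $M\to\infty$, dominated convergence gives
\[
\frac{\cD_\cL[f_M]}{M}=\ip{f_M,\cL\psi}-\frac{\ip{f_M,\cL\log h}}{M}\longrightarrow\int_{W^c}h\,\cL\psi\,d\mu=\int_{W^c}\int h(x)\psi(y)q(x,y)\,dydx .
\]
The same holds for $\cL'$. Let $h$ decrease to a nonnegative $\phi\in C_c^\infty$ supported outside $\overline W$. We obtain $\iint\phi(x)\psi(y)(q-cq')\,dxdy\ge0$. Taking for $\phi$ and $\psi$ mollifiers centered at two distinct points, the Lebesgue differentiation theorem yields $q\ge cq'$ almost everywhere.

Next, for $g\in\cT$ we have
\begin{equation}\label{lin}
\cD_\cL[1+\varepsilon g]=\varepsilon^2\cE(g)+o(\varepsilon^2),\qquad \Ent(1+\varepsilon g)=\tfrac12\varepsilon^2\Var(g)+o(\varepsilon^2).
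\end{equation}
Hence $\cE\ge c\,\cE'$. Apply this to $g_N=N^{-1}\phi(x)\sin(N\xi\cdot x)$ with $\phi\in C_c^\infty$. The increments of $g_N$ tend to zero, are bounded by $C(1\wedge|y-x|)$, and vanish unless $x$ or $y$ lies in the support of $\phi$. So the jump terms vanish in the limit, and $\int\phi^2(A-cA')\xi\cdot\xi\,d\mu\ge0$. By continuity, $A\ge cA'$.
\end{proof}

\begin{cor}\label{C:sharp}
Let $\cL$ satisfy ({\bf A}) and ({\bf B}), and put $\tau=\tau(\cL)$.
\begin{enumerate}
\item[(i)] Over non-constant $f\in\cT_+$, the ratio $\cD_\cL[f]/\cI[f]$ has infimum $1-\tau$ and supremum $1+\tau$. In particular, $(1-\tau)\alpha(\cL_\mathrm{s})\le\alpha(\cL)\le(1+\tau)\alpha(\cL_\mathrm{s})$.
\item[(ii)] Let $\cL'$ be reversible and satisfy ({\bf A}). Then $\cD_{\cL'}\le\cD_\cL$ if and only if $A'\le A$ and $k'\le\min(k,k^\dagger)$. Also, $\cD_{\cL'}\ge\cD_\cL$ if and only if $A'\ge A$ and $k'\ge\max(k,k^\dagger)$.
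\item[(iii)] There is such an $\cL'$ for which $\cL-\cL'$ conserves the free energy, that is, $\ip{f,(\cL-\cL')\log f}=0$ on $\cT_+$, if and only if $\tau=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\theta$ is anti-symmetric, its essential infimum and supremum are $-\tau$ and $\tau$. Theorem \ref{T:order}, applied to $\cL$ and $\cL_\mathrm{s}$ in both orders, gives (i). Part (ii) follows from the same theorem and the symmetry of $q'$. In (iii), $\cD_{\cL'}=\cD_\cL$ forces $k=k^\dagger$ by (ii). Conversely, if $\tau=0$ we may take $\cL'=\cL_\mathrm{s}$.
\end{proof}

The two kernels in (ii) are the Metropolis--Hastings reversibilizations studied by Choi \cite{C17}. They, and not $k_\mathrm{s}$, give the best reversible bounds on the dissipation.

\begin{remark}
Let $j_\mathrm{ss}(x,y)=q(x,y)-q(y,x)$ be the steady nonlocal current. By \eqref{diss}, the contribution of $\cL_\mathrm{a}$ to $dF/dt$ is
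\begin{equation}\label{defect}
\cI[f]-\cD_\cL[f]=-\frac12\iint j_\mathrm{ss}(x,y)\Big[\frac{f(x)+f(y)}2\log\frac{f(x)}{f(y)}-f(x)+f(y)\Big]dxdy .
\end{equation}
By Corollary \ref{C:sharp} it vanishes identically only if $j_\mathrm{ss}=0$. For a positive symmetric kernel, as in the stable-driven example of \cite{FZ25}, the affinity $\log(\rho(x)/\rho(y))$ is unbounded and $\tau=1$.

The proof of \cite[Proposition 4.2]{FZ25} evaluates the jump term twice and finds opposite signs. In the second evaluation, the last step replaces $j_\mathrm{ss}(y,x)$ by $j_\mathrm{ss}(x,y)$ without changing the sign. That proof also takes the local and nonlocal steady currents to be divergence-free separately, whereas stationarity constrains only their sum. The splitting of $dF/dt$ into housekeeping heat and entropy production in \cite{FZ25} is not affected.

The bracket in \eqref{defect} would vanish if the arithmetic mean were replaced by the logarithmic mean. This leads to nonlinear conservative flows of the kind found by Gao and Liu \cite{GL21} for reaction networks.
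\end{remark}

\section{Dynamics with a prescribed symmetric part}\label{S4}

In this section $\cL_0$ is a reversible admissible generator, with diffusion matrix $A$, kernel $k_0$, symmetric flux $q_0$, Dirichlet form $\cE$ and Fisher information $\cI$. Its logarithmic Sobolev constant is
\[
\lambda=\inf\{\cE(g)/\Ent(g^2):g\in\cT,\ \Ent(g^2)>0\}.
\]
For $0\le\tau\le1$, let $\cC_\tau$ be the class of admissible $\cL$ with $\cL_\mathrm{s}=\cL_0$ and $\tau(\cL)\le\tau$. Thus $\cC_1$ contains all admissible generators with symmetric part $\cL_0$. The slowest rate in $\cC_\tau$ is
\[
\alpha_\tau=\inf_{\cL\in\cC_\tau}\alpha(\cL).
\]

\subsection{Closing a jump current by a drift}

A \emph{regular bias} is an anti-symmetric Borel function $\theta$ with $|\theta|\le1$ such that, for every compact set $K$, there is $\delta>0$ with $\theta(x,y)=0$ whenever $x\in K$ and $|y-x|<\delta$. We show that every regular bias is compatible with the steady state $\mu$. The construction starts by spreading each jump along its segment, a device of Irving and Kirkwood \cite{IK50} that is also used for L\'evy currents in \cite{HP26}.

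\begin{lemma}\label{L:close}
To each regular bias one can assign a continuous vector field $v_\theta$, additively in $\theta$, so that
\[
\cK_\theta g(x)=v_\theta\cdot\nabla g(x)+\int(g(y)-g(x))\theta(x,y)k_0(x,y)dy
\]
has the following properties.
\begin{enumerate}
\item[(i)] $\cL_0+\cK_\theta$ satisfies ({\bf A}) and ({\bf B}), with kernel $(1+\theta)k_0$ and symmetric part $\cL_0$.
\item[(ii)] If $\theta$ has compact support, then $\cL_0+\cK_\theta$ is admissible.
\item[(iii)] For each $g\in\cT$, $\sup\{\|\cK_\theta g\|_1:\theta=0\text{ on }B_R\times B_R\}\to0$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=\theta q_0$. The function $s(x)=\int J(x,y)dy$ is locally bounded. Define
\[
w(z)=-\int_0^1\!\int J(z-t\xi,z+(1-t)\xi)\,\xi\,d\xi dt .
\]
A segment $[x,y]$ meets $B_r$ in length at most $2r$, so by ({\bf A})
\begin{equation}\label{wbound}
\int_{B_r}|w|\,dz\le2r\iint_{[x,y]\cap B_r\ne\emptyset}|J|\,dxdy<\infty .
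\end{equation}
For $g\in C_c^\infty$, Fubini's theorem and the anti-symmetry of $J$ give
\begin{equation}\label{wdiv}
\int w\cdot\nabla g\,dz=-\iint(g(y)-g(x))J\,dxdy=2\int gs\,dx .
\end{equation}
Thus $\nabla\cdot w=-2s$. To regularize $w$, take a radial probability density $\eta\in C_c^\infty(B_1)$ and put
\[
G(x)=\frac{x}{|S^{n-1}||x|^n}\int_{|z|>|x|}\eta\,dz .
\]
This field is integrable, vanishes outside $B_1$, and satisfies $\nabla\cdot G=\delta_0-\eta$. We set
\[
\rho v_\theta=\eta*w-2G*s .
\]
Then $v_\theta$ is continuous and $\nabla\cdot(\rho v_\theta)=-2s$.

(i) By \eqref{wdiv}, $\ip{\cK_\theta g}=0$ on $\cT$. Moreover,
\[
\cK_\theta(gh)-g\cK_\theta h-h\cK_\theta g=\int(g(y)-g(x))(h(y)-h(x))\theta k_0\,dy,
\]
and the right side has mean zero because $J$ is anti-symmetric. Hence $\cK_\theta$ is anti-symmetric, and the adjoint of $\cL_0+\cK_\theta$ is $\cL_0+\cK_{-\theta}$. For $g\in C_c^\infty$, the function $\cK_\theta g$ is locally bounded. Outside the support of a function $\chi\in C_c^\infty$ with $\chi\ge|g|$, it is dominated by the bounded function $\cL_0\chi$. The other conditions in ({\bf A}) are immediate.

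(ii) Now $v_\theta$ has compact support and $\int\theta^2k_0\,dy$ is bounded. Ellipticity and the Cauchy--Schwarz inequality give $\|\cK_\theta g\|_2\le C\cE(g)^{1/2}$. Suppose that a bounded $h$ annihilates $(\kappa-\cL_0-\cK_\theta)\cT$. Let $g=(\kappa-\bar\cL_0)^{-1}h$, which is bounded, and approximate it by $g_j$ as in Lemma \ref{L:semi}(ii). Then
\[
\cE(g_j)\to-\ip{g,\bar\cL_0g}=\ip{g,h}-\kappa\|g\|_2^2\le\frac{\|h\|_2^2}{4\kappa}.
\]
Consequently
\[
\|h\|_2^2=\lim_j\ip{h,(\kappa-\cL_0)g_j}=\lim_j\ip{h,\cK_\theta g_j}\le\frac{C}{2\sqrt\kappa}\|h\|_2^2 .
\]
For large $\kappa$ this forces $h=0$, and ({\bf C}) follows from Lemma \ref{L:semi}(i).

(iii) Let $g$ be constant outside $B_r$, and let $R>r+2$. Denote by $m_R$ the integral of $q_0$ over the pairs outside $B_R\times B_R$ with $|y-x|>1$. By ({\bf A}), $m_R\to0$. If $\theta(x,y)\ne0$ and $[x,y]$ meets $B_{r+1}$, then $(x,y)$ is such a pair. So the jump part of $\cK_\theta g$ has norm at most $2\|g\|_\infty m_R$. Also $\int_{B_{r+1}}|s|\le m_R$, and \eqref{wbound} gives $\int_{B_{r+1}}|w|\le2(r+1)m_R$. Hence $\int_{B_r}|\rho v_\theta|\le C_rm_R$, which bounds the drift part.
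\end{proof}

\subsection{The slowest dissipation}

For $f\in\cT_+$ we introduce the functional
\[
\cJ[f]=\int\frac{A\nabla f\cdot\nabla f}{f}d\mu+\iint\Phi\big(f(x)\wedge f(y),f(x)\vee f(y)\big)q_0(x,y)\,dxdy .
\]
It is the dissipation that results when every jump is directed toward the larger value of $f$.

\begin{thm}\label{T:env}
For every $\tau\in[0,1]$ and $f\in\cT_+$,
\begin{equation}\label{env}
\inf_{\cL\in\cC_\tau}\cD_\cL[f]=(1-\tau)\cI[f]+\tau\cJ[f].
\end{equation}
Consequently
\begin{equation}\label{rate}
\alpha_\tau=\inf_f\frac{(1-\tau)\cI[f]+\tau\cJ[f]}{\Ent(f)}\ge(1-\tau)\alpha(\cL_0)+2\tau\lambda,\qquad 2\lambda\le\alpha_1\le4\lambda .
\end{equation}
\end{thm}

\begin{proof}
For $0<r\le s$ we have
\[
\Phi(r,s)=\int_r^s\frac{t-r}{t}dt\le\int_r^s\frac{s-t}{t}dt=\Phi(s,r),
\]
because $1/t$ decreases. Let $\cL\in\cC_\tau$. By Theorem \ref{T:order}, applied to $\cL_\mathrm{s}$ and $\cL_0$, its diffusion matrix is $A$ and its flux is $(1+\theta)q_0$ with $|\theta|\le\tau$. Suppose $r=f(x)\le s=f(y)$. The pairs $(x,y)$ and $(y,x)$ together contribute to \eqref{diss} the factor $q_0(x,y)$ times
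\[
(1+\theta)\Phi(r,s)+(1-\theta)\Phi(s,r)\ge(1-\tau)\big[\Phi(r,s)+\Phi(s,r)\big]+2\tau\Phi(r,s),
\]
with equality when $\theta(x,y)=\tau$. This proves the lower bound in \eqref{env}. For the upper bound take
\begin{equation}\label{thetaN}
\theta_N(x,y)=\tau\operatorname{sign}(f(y)-f(x))\,\mathbf 1_{\{|x|<N,\ |y|<N,\ |y-x|>1/N\}} .
\end{equation}
By Lemma \ref{L:close}, $\cL_0+\cK_{\theta_N}\in\cC_\tau$. Its dissipation at $f$ tends to the right side of \eqref{env} by dominated convergence. Exchanging two infima gives the formula for $\alpha_\tau$.

The substitution $t=u^2$ shows that $\Phi(r,s)=2\int_{\sqrt r}^{\sqrt s}(u-\sqrt r)(1+\sqrt r/u)\,du$. For $r\le s$ this lies between $(\sqrt s-\sqrt r)^2$ and $2(\sqrt s-\sqrt r)^2$. Therefore
\begin{equation}\label{JE}
2\cE(\sqrt f)\le\cJ[f]\le4\cE(\sqrt f).
\end{equation}
The lower bounds in \eqref{rate} follow. For the upper bound, take $f=g^2+\delta$ with $g\in\cT$. Then $\cE(\sqrt f)\le\cE(g)$, and $\Ent(f)\to\Ent(g^2)$ as $\delta\downarrow0$.
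\end{proof}

\subsection{The logarithmic Sobolev inequality}

In Theorem \ref{T:env} the slow generator depends on the initial density. We now show that, when the logarithmic Sobolev inequality fails, one generator suffices.

\begin{thm}\label{T:main}
The following are equivalent.
\begin{enumerate}
\item $\cL_0$ satisfies the logarithmic Sobolev inequality, that is, $\lambda>0$.
\item There is $\alpha>0$ such that $F(t)\le e^{-\alpha t}F(0)$ for all initial densities and all admissible $\cL$ with symmetric part $\cL_0$.
\item Each admissible $\cL$ with symmetric part $\cL_0$ satisfies this bound with some rate $\alpha>0$, which may depend on $\cL$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{T:env} and Proposition \ref{P:decay}, statement 1 implies 2, and 2 clearly implies 3. Suppose $\lambda=0$. We must find $\cL\in\cC_1$ with $\alpha(\cL)=0$. If the Poincar\'e inequality $\Var(g)\le C\cE(g)$ fails, then $\alpha(\cL_0)=0$ by \eqref{lin}. So we assume that it holds.

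\emph{Step 1: the failure occurs at infinity.} We claim that, for every $R$, the infimum of $\cE(g)/\Ent(g^2)$ over $g\in\cT$ vanishing on $B_R$ is zero. Suppose that it is positive for some $R$. Choose $\chi_1\in C_c^\infty$ and $\chi_2\in\cT$ with $\chi_1^2+\chi_2^2=1$ and $\chi_2=0$ on $B_R$. The functions $\frac12\cL_0(\chi_i^2)-\chi_i\cL_0\chi_i$ are bounded, so the product rule gives
\[
\cE(\chi_ig)\le2\cE(g)+C\|g\|_2^2,\qquad g\in\cT .
\]
On the support of $\chi_1$, both $\rho$ and $A$ are bounded above and below. By the inequalities of Jensen and Sobolev, for some $r>2$,
\[
\Ent(\chi_1^2g^2)\le\frac r{r-2}\|\chi_1g\|_r^2\le C\big(\cE(\chi_1g)+\|g\|_2^2\big).
\]
Our supposition gives $\Ent(\chi_2^2g^2)\le C\cE(\chi_2g)$. Since $\Ent$ is subadditive, $\Ent(g^2)\le C(\cE(g)+\|g\|_2^2)$ on $\cT$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL14} states that $\Ent(g^2)\le\Ent((g-\ip g)^2)+2\Var(g)$. Together with the Poincar\'e inequality it gives $\lambda>0$, a contradiction.

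Taking $f=g^2+\delta$ and using \eqref{JE}, we conclude that for every $R$ the ratio $\cJ[f]/\Ent(f)$ is arbitrarily small for suitable $f\in\cT_+$ that are constant on $B_R$.

\emph{Step 2: a sequence of disjoint biases.} Let $(u_i)$ be dense in $L^1(\mu)$ and let $R_1=1$. Suppose that $R_j$ and regular biases $\theta_1,\dots,\theta_{j-1}$, vanishing outside $B_{R_j}\times B_{R_j}$, have been chosen. By Step 1, pick $f_j\in\cT_+$, constant on $B_{R_j}$, with $\cJ[f_j]<\Ent(f_j)/j$. Let $\theta_j$ be given by \eqref{thetaN} with $f=f_j$, $\tau=1$ and a large $N$. It vanishes on $B_{R_j}\times B_{R_j}$, so $\theta_1+\dots+\theta_j$ is a regular bias with compact support. Put $\cL_j=\cL_0+\cK_{\theta_1+\dots+\theta_j}$.

The earlier biases do not affect the dissipation at $f_j$, because $\Phi(f_j(x),f_j(y))=0$ on $B_{R_j}\times B_{R_j}$. For $N$ large we thus have $\cD_{\cL_j}[f_j]<\Ent(f_j)/j$. By Lemma \ref{L:close}(ii), there are $g_{ij}\in\cT$ with
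\[
\|(1-\cL_j)g_{ij}-u_i\|_1<1/j,\qquad i\le j .
\]
Finally, by Lemma \ref{L:close}(iii), choose $R_{j+1}>\max(N,R_j+1)$ so large that every regular bias $\theta'$ vanishing on $B_{R_{j+1}}\times B_{R_{j+1}}$ satisfies
\begin{equation}\label{small}
\max_{i\le j}\|\cK_{\theta'}g_{ij}\|_1<1/j,\qquad\|f_j\|_\infty\|\cK_{\theta'}\log f_j\|_1<\Ent(f_j)/j .
\end{equation}

\emph{Step 3: the limit.} At each pair $(x,y)$ at most one $\theta_j$ is nonzero. For $x$ in a compact set and $|y-x|<1$, all but finitely many vanish. Hence $\theta=\sum_j\theta_j$ is a regular bias. Let $\cL=\cL_0+\cK_\theta$. For each $j$ we have $\cL=\cL_j+\cK_{\theta'}$, where $\theta'=\sum_{i>j}\theta_i$ satisfies \eqref{small}. It follows that $\|(1-\cL)g_{ij}-u_i\|_1<2/j$, so ({\bf C}) holds and $\cL\in\cC_1$. It also follows that $\cD_\cL[f_j]<2\Ent(f_j)/j$, so $\alpha(\cL)=0$.
\end{proof}

\begin{remark}\label{R:finite}
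The drift is essential. Let $\pi$ be uniform on $N$ points and let $\cL_0g=\ip g-g$. Testing with the indicator of a point gives $\lambda\le1/\log N$. A generator with invariant law $\pi$ and symmetric part $\cL_0$ has the form $K-I$, with $K$ stochastic and $K(x,y)\le2\pi(y)$. For a density $f$ we get $Kf\le2$. Convexity of $\Phi(r,\cdot)$ and the lower bound in \eqref{JE} give
\[
\cD[f]\ge\ip{\Phi(f,Kf)}\ge\ip{\mathbf 1_{f\ge4}\Phi(f,2)},\qquad\cD[f]\ge2\Var(\sqrt f)\ge\ip{(\sqrt f-1)^2}.
\]
Since $\Phi(r,1)\le C[(\sqrt r-1)^2+\mathbf 1_{r\ge4}\Phi(r,2)]$, we have $\Ent(f)\le2C\cD[f]$ with $C$ independent of $N$. So no bound $\alpha_1\le C\lambda$ holds for master equations.
\end{remark}

\section{Application: diffusions with resetting}\label{S5}

The second example of \cite{FZ25} is a diffusion that is reset to its Gibbs measure. We drive such a process out of equilibrium while keeping its steady state and its symmetric part. Let $n=1$, $p>0$, $V(x)=(1+x^2)^{p/2}$ and $\rho=Z^{-1}e^{-V}$. Let $A$ be positive, bounded and Lipschitz. For $\varepsilon\in\R$ put
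\[
\theta_\varepsilon(x,y)=\tanh\frac{\varepsilon(V(y)-V(x))}2,\qquad\Theta(x)=\int\theta_\varepsilon(x,y)\mu(dy),\qquad v_\varepsilon(x)=\frac2{\rho(x)}\int_x^\infty\Theta\,d\mu,
\]
and
\[
\cL^\varepsilon g=\rho^{-1}(\rho Ag')'+v_\varepsilon g'+\int(g(y)-g(x))(1+\theta_\varepsilon(x,y))\mu(dy).
\]
For $\varepsilon=0$ this is resetting at rate one. For small $\varepsilon>0$ the jumps are in detailed balance with the hotter density $e^{-(1-\varepsilon)V}$, and the drift $v_\varepsilon$ restores $\rho$.

The function $\Theta$ is even and has mean zero, so $v_\varepsilon$ is odd. Moreover $|\Theta|\le\min(1,C|\varepsilon|V)$. By l'H\^opital's rule, for $x\ge0$ we have $\int_x^\infty d\mu\le C(1+x)^{1-p}\rho(x)$ and $\int_x^\infty Vd\mu\le C(1+x)\rho(x)$. Hence
\begin{equation}\label{vbound}
|v_\varepsilon V'|\le C,\qquad|v_\varepsilon(x)|\le C|\varepsilon|(1+|x|).
\end{equation}

\begin{lemma}
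The operator $\cL^\varepsilon$ is admissible and has symmetric part $\cL^0$.
\end{lemma}

\begin{proof}
Assumption ({\bf A}) is clear. Since $(\rho v_\varepsilon)'=-2\rho\Theta$, the computation in Lemma \ref{L:close}(i) gives $(\cL^\varepsilon)^\dagger=\cL^{-\varepsilon}$. Let a bounded $h$ annihilate $(1-\cL^\varepsilon)\cT$. The jump terms in this equation are bounded. Integrating it shows that $h$ and $\rho Ah'$ are locally Lipschitz and that $h=\cL^{-\varepsilon}h$ almost everywhere. Then $\cL^{-\varepsilon}(h^2)\ge2h^2$ by \eqref{chain}, so $2\ip{\chi,h^2}\le\ip{\cL^\varepsilon\chi,h^2}$ for $0\le\chi\in C_c^\infty$. Take $\chi(x)=\chi_0(x/R)$ with $\chi_0=1$ near the origin. The coefficients grow polynomially, so $\|\cL^\varepsilon\chi\|_1\to0$ as $R\to\infty$ by dominated convergence. Thus $h=0$.
\end{proof}

\subsection{Weak driving without uniform relaxation}

Take $A=1$ and $\cL_0=\cL^0$. If $p\ge2$, then $V''\ge p$, and the Bakry--\'Emery criterion \cite{BGL14} gives $\lambda\ge p/2$. Every dynamics with this symmetric part then relaxes exponentially. For $p<2$ the situation is different. Recall from \cite{ZL25,FZ25} that the steady entropy production rate is
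\[
e_\mathrm{p}^\mathrm{ss}=\int v_\varepsilon^2\,d\mu+\frac12\iint j_\mathrm{ss}(x,y)\log\frac{q(x,y)}{q(y,x)}\,dxdy .
\]

\begin{thm}\label{T:ex}
Let $A=1$ and $0<p<2$.
\begin{enumerate}
\item[(i)] We have $\alpha(\cL^0)=1$, and $\alpha_\tau=1-\tau$ for all $\tau\in[0,1]$.
\item[(ii)] For every $\varepsilon>0$, the generator $\cL^\varepsilon$ has $e_\mathrm{p}^\mathrm{ss}\le C\varepsilon^2$. If it starts from the uniform law on $[R,R+1]$, then as $R\to\infty$,
\[
F(0)\sim R^p,\qquad F(t_R)/F(0)\to1\quad\text{whenever }t_R=o(R^{\min(p,2-p)}).
\]
In particular, there are no $t>0$ and $c<1$ such that $F(t)\le cF(0)$ for all initial densities.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The jump part of $\cI[f]$ is $\ip{f\log f}-\ip f\ip{\log f}$, which is at least $\Ent(f)$ by Jensen's inequality. So $\alpha(\cL^0)\ge1$, and $\alpha_\tau\ge1-\tau$ by \eqref{rate}.

For the reverse bounds, let $\phi\in C_c^\infty(0,1)$ with $\int\phi^2dx=1$, and put $f_R=1+\phi(x-R)^2/\rho(x)$. Then $\ip{f_R}=2$ and $\Ent(f_R)\sim R^p$. The local part of the dissipation is at most
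\[
4\int\big(\phi'(x-R)+\tfrac12V'(x)\phi(x-R)\big)^2dx=O(1+R^{2p-2})=o(R^p).
\]
The jump part of $\cI[f_R]$ is $\Ent(f_R)+O(1)$, since $0\le\ip{\log f_R}\le\log2$. The jump part of $\cJ[f_R]$ is at most $4\Var(\sqrt{f_R})\le8$. Formula \eqref{rate} now gives $\alpha_\tau\le1-\tau$, and $\alpha(\cL^0)=\alpha_0=1$.

(ii) The local part of $e_\mathrm{p}^\mathrm{ss}$ is $O(\varepsilon^2)$ by \eqref{vbound}. The affinity is $\varepsilon(V(y)-V(x))$, so the nonlocal part is at most $\varepsilon^2\Var(V)$.

Put $\gamma=\max(0,2-2/p)<1$. Then $V''$ is bounded and $V'^2\le p^2V^\gamma$. The jump part of $\cL^\varepsilon V$ is at least
\[
-2\sup_{r\ge0}\frac r{1+e^{\varepsilon r}}\ge-\frac2\varepsilon .
\]
With \eqref{vbound} we obtain $\cL^\varepsilon V\ge-C_\varepsilon V^\gamma$. The function $V$ lies in the domain of the closure, because $\chi_0(\cdot/L)V\to V$ in the graph norm as $L\to\infty$, by dominated convergence.

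The initial relative density is bounded. So $m(t)=\ip{f_t,V}$ is differentiable, and Jensen's inequality gives $m'\ge-C_\varepsilon m^\gamma$. Hence
\[
m(t)^{1-\gamma}\ge m(0)^{1-\gamma}-C_\varepsilon t .
\]
Since $m(0)\sim R^p$ and $p(1-\gamma)=\min(p,2-p)$, we get $\liminf m(t_R)/m(0)\ge1$. Now $F(0)=m(0)+\log Z$. For $0<s<1$, the principle \eqref{gibbs} and monotone convergence give $F(t)\ge sm(t)-\log\ip{e^{sV}}$, and the last term is finite. Thus $\liminf F(t_R)/F(0)\ge s$. We conclude by letting $s\uparrow1$ and recalling that $F$ does not increase.
\end{proof}

At $\varepsilon=0$ the free energy is halved by time $\log2$ from every initial law. For any $\varepsilon>0$ the halving time can be as large as a power of $F(0)$. Part (i) also shows that the factor $1-\tau$ in Corollary \ref{C:sharp} is optimal for decay rates.

\subsection{Optimality of the constants}

\begin{prop}
Neither constant in $2\lambda\le\alpha_1\le4\lambda$ can be improved.
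\end{prop}

\begin{proof}
Without jumps, $\cJ[f]=4\cE(\sqrt f)$. Thus $\alpha_1=4\lambda>0$ for the Ornstein--Uhlenbeck process.

For the other constant take $p=2$, $S=(R,\infty)$ and $\sigma=\mu(S)<1/2$. Put $A_0(x)=\min(1,|x-R|^{3/2})$. We use the criterion of Bobkov and G\"otze \cite{BG99}. For a probability measure $\nu$ on an interval with median $m$, it states that $\Ent_\nu(g^2)\le C\int g'^2w\,dx$ holds for some $C$ if and only if
\[
\sup_x\ \nu(I_x)\log\frac1{\nu(I_x)}\,\Big|\int_m^x\frac{dy}{w(y)}\Big|<\infty,
\]
where $I_x$ is the side of $x$ not containing $m$. The condition holds for $w=A_0\rho$ and $\mu$ conditioned on $S$ or on $S^c$. Indeed, the expression is $O(t^{1/2}\log(1/t))$ at distance $t$ from $R$, and it is bounded in the Gaussian tails.

Let $\bar g^2$ be the conditional mean of $g^2$ given the partition $\{S,S^c\}$, with $\bar g\ge0$. Splitting the entropy along this partition gives
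\[
\Ent(g^2)\le C_R\int A_0g'^2d\mu+\Ent(\bar g^2).
\]
The two-point inequality \cite[Appendix]{DS96} states that $\Ent(\bar g^2)\le\ell_\sigma\Var(\bar g)$, where
\[
\ell_\sigma=\frac{\log((1-\sigma)/\sigma)}{1-2\sigma}\ge2 .
\]
Also $\Var(\bar g)\le\Var(g)$, since $\ip{\bar g}\ge|\ip g|$. Hence, for $A=C_RA_0+\delta$ with any $\delta>0$, the generator $\cL^0$ has $\lambda\ge1/\ell_\sigma$.

Now approximate $\mathbf 1_S$ boundedly by $f\in\cT_+$. Let $\sqrt f$ rise from a small constant to one on $[R,R+t]$, with slope $O(1/t)$, and fall back far away. The rise contributes $O(t^{1/2})$ to $\int A_0((\sqrt f)')^2d\mu$, and the fall contributes arbitrarily little. Along this approximation, $\Ent(f)\to\sigma\log(1/\sigma)$ and the jump part of $\cJ[f]$ tends to $2\sigma(1-\sigma)$. By \eqref{rate},
\[
\limsup_{\delta\downarrow0}\frac{\alpha_1}\lambda\le\frac{2(1-\sigma)\ell_\sigma}{\log(1/\sigma)} .
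\]
The right side tends to $2$ as $R\to\infty$.
\end{proof}

\section{Conclusion}

The free energy dissipation of a jump diffusion determines its diffusion matrix and its whole jump kernel, including the direction of the jumps. The Fisher information of the symmetric part gives the dissipation only up to the exact factors $1\pm\tau$. If the affinities are bounded, the modified logarithmic Sobolev inequality for the symmetric part gives exponential decay at a reduced rate. If they are unrestricted, the necessary and sufficient condition is the inequality of Gross.

We leave three questions open.

\medskip\noindent\textbf{(i) Decay with a prefactor.}
Theorem \ref{T:main} concerns the bound $F(t)\le e^{-\alpha t}F(0)$. We rule out a constant prefactor only for the models of Theorem \ref{T:ex}. A general criterion for the weaker bound is not proved here.

\medskip\noindent\textbf{(ii) Master equations.}
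Without a drift, the jump current must close by itself. Remark \ref{R:finite} shows that the worst rate can then be much larger than $\lambda$. It would be useful to describe it in terms of the cycles of the network.

\medskip\noindent\textbf{(iii) Degenerate diffusion.}
We used ellipticity to solve the perturbed dynamics and to locate the failure of the inequality at infinity. The extension of Theorem \ref{T:main} to processes driven by jumps and drift alone needs other arguments.

\end{document}
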